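\documentclass[10pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\dfn}[1]{\emph{#1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Pb}{\mathbb{P}}
\DeclareMathOperator{\FS}{\mathsf{FS}}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Random bipartite friends-and-strangers graphs]{Connectivity of random bipartite friends-and-strangers graphs: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In this paper, we give a short, self-contained proof of Milojevi\'c's theorem that the friends-and-strangers graph of two independent random subgraphs of $K_{n,n}$ has exactly two components with high probability once the edge probability $p$ is at least $\exp(10(\log n)^{4/5})/n^{1/2}$. The auxiliary graphs of the original proof, Wilson's theorem and Janson's inequality are all replaced by a single move, in which one person walks around a cycle of friends. The argument works for all $p\geq 100(\log n/n)^{1/2}$, which is best possible up to the constant.
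\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

\noindent
This paper concerns the following construction, due to Defant and Kravitz \cite{DK}.

\begin{definition}
Let $X$ and $Y$ be simple graphs with equally many vertices. An \dfn{arrangement} is a bijection $\sigma:V(X)\to V(Y)$. If $xx'\in E(X)$ and $\sigma(x)\sigma(x')\in E(Y)$, then exchanging the values of $\sigma$ at $x$ and $x'$ is called a \dfn{friendly swap} across $xx'$. The \dfn{friends-and-strangers graph} $\FS(X,Y)$ has the arrangements as its vertices, two of them being adjacent when they differ by one friendly swap.
\end{definition}

\noindent
We call the vertices of $X$ \dfn{positions} and the vertices of $Y$ \dfn{people}, and we call people adjacent in $Y$ \dfn{friends}. The person $\sigma(x)$ is the \dfn{occupant} of $x$. Thus two friends on neighboring positions may trade places, and the components of $\FS(X,Y)$ record which arrangements can be reached from which. When $Y$ is a star we get sliding puzzles such as the 15-puzzle, which were analyzed by Wilson \cite{W}.

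Alon, Defant, and Kravitz \cite{ADK} were the first to take $X$ and $Y$ random. For independent $X,Y\sim\G(n,p)$, they located the threshold for connectivity at $n^{-1/2+o(1)}$. They also considered the model $\G(K_{n,n},p)$, where each edge of $K_{n,n}$ is kept independently with probability $p$. Here parity forces at least two components, and they showed that with high probability there are exactly two when $p\geq n^{-3/10+o(1)}$. Milojevi\'c brought the exponent down to $-1/2$.

\begin{theorem}[{\cite[Theorem 1.3]{M}}]\label{thm:old}
If $X,Y\sim\G(K_{n,n},p)$ are independent and $p\geq \exp\big(10(\log n)^{4/5}\big)/n^{1/2}$, then with high probability $\FS(X,Y)$ has exactly two connected components.
\end{theorem}

\noindent
His proof builds four pairs of auxiliary graphs on about $(\log n)^{4/5}$ vertices. In each pair, two given people are exchanged through repeated use of Wilson's theorem. The pairs are then embedded in $(X,Y)$ by a lemma of \cite{ADK} resting on Janson's inequality, whose hypothesis is verified in five cases.

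Recently, Baldissera, Dias do Couto, Griffiths, and Moreira \cite{BDGM} and, concurrently, Krishnan \cite{K} showed that the threshold in the non-bipartite model has order $(\log n/n)^{1/2}$. They also allow different edge probabilities in $X$ and $Y$. Krishnan's proof is elementary, but it exchanges two people by placing their common friends on an odd cycle of $X$, so it does not apply to bipartite graphs as it stands. To our knowledge, the bound in Theorem~\ref{thm:old} has not been improved. We prove the following stronger statement, using only Chernoff's inequality and union bounds.

\begin{theorem}\label{thm:main}
Let $n$ be sufficiently large, and let $X,Y\sim\G(K_{n,n},p)$ be independent, where
\[p\geq 100\left(\frac{\log n}{n}\right)^{1/2}.\]
Then $\FS(X,Y)$ has exactly two connected components with probability at least $1-n^{-2}$.
\end{theorem}

\begin{remark}
Theorem~\ref{thm:main} contains Theorem~\ref{thm:old}, and it confirms the bipartite part of \cite[Conjecture 6.1]{M}. It is tight up to the constant. Indeed, Milojevi\'c \cite[Theorem 1.2]{M} deduced from \cite{BJS} that, for some $\varepsilon>0$ and all $p<\varepsilon(\log n/n)^{1/2}$, with high probability $\FS(X,Y)$ has an isolated vertex, and hence more than two components.
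\end{remark}

\noindent
A few more lines recover the case of equal edge probabilities in \cite{BDGM,K}.

\begin{corollary}\label{cor:general}
If $X,Y\sim\G(N,p)$ are independent and $p\geq 150(\log N/N)^{1/2}$, then with high probability $\FS(X,Y)$ is connected.
\end{corollary}

\noindent
The work closest to ours is \cite{K}. It reduces connectivity to moving one person while a few others are protected: one sets up a local exchange, performs it, and undoes the setup. We use the same principle, which appears earlier in work of Bangachev \cite{B} and is familiar from the theory of permutation puzzles \cite{KMS}. Partitioning the vertices in order to test different people independently is a device of both \cite{BDGM} and \cite{K}. The reduction to balanced arrangements comes from \cite{M}, and rotating people around a cycle is the basic move of \cite{W}.

Our simplification has two sources. First, we embed no configuration tailored to the people being moved. We only ask for one cycle that carries \emph{somebody} from a large set of people to \emph{somewhere} in a large set of positions, and repeating this move gives control of individual people. Second, we produce $3$-cycles instead of transpositions. These need just one helper and one $4$-cycle of $X$, and they leave no parity to keep track of.

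Section~\ref{sec:prelim} collects some elementary facts. Section~\ref{sec:random} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:general}, and Section~\ref{sec:further} poses two questions.

\section{Preliminaries}\label{sec:prelim}

\noindent
Unless stated otherwise, $X$ and $Y$ are bipartite graphs with \dfn{sides} $A_X,B_X$ and $A_Y,B_Y$, each of size $n$. We write $\sigma\sim\tau$ if $\sigma$ and $\tau$ lie in the same component of $\FS(X,Y)$. Logarithms are natural, and permutations are composed from right to left.

\subsection{Basic moves}

Suppose that the occupant $w$ of the first vertex of a path in $X$ is a friend of all other occupants of the path. Then $w$ can \dfn{walk} to the far end by swapping with each of them in turn.

A cycle of $X$ is \dfn{friendly} if one of its occupants, the \dfn{hub}, is a friend of all the others. The hub can walk to any position of the cycle. After one full lap, the hub is back in place and the other occupants have been shifted cyclically by one step along the remaining positions. A lap in the opposite direction gives the opposite shift. By repeating laps, any of the other occupants can be brought to any of the remaining positions.

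We also need the fact that indistinguishable tokens can be moved at will on a connected graph. A \dfn{slide} of a set $S\subseteq V(X)$ replaces some $x\in S$ by a neighbor $x'\notin S$.

\begin{lemma}\label{lem:slide}
If $X$ is connected, then any set of positions can be turned into any other set of the same size by slides.
\end{lemma}
\begin{proof}
The transpositions along the edges of $X$ generate all permutations of $V(X)$, and each such transposition either preserves a given set or slides it.
\end{proof}

\subsection{The parity obstruction}

The next observation is from \cite{DK}. Fix any arrangement $\sigma_*$ and put
\[\chi(\sigma)=\sgn(\sigma_*^{-1}\circ\sigma)\cdot(-1)^{|\sigma(A_X)\cap A_Y|}.\]

\begin{proposition}\label{prop:parity}
For $n\geq 2$, the function $\chi$ is constant on each component of $\FS(X,Y)$ and takes both values $\pm1$. In particular, $\FS(X,Y)$ has at least two components.
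\end{proposition}
\begin{proof}
A friendly swap changes the sign of both factors. Exchanging two people of $A_Y$ changes only the first.
\end{proof}

\subsection{Tools for random graphs}

We use Chernoff's inequality in the following form \cite[Theorem 2.1]{JLR}: a binomial random variable with mean $\mu$ is at most $\mu/2$ with probability at most $e^{-\mu/8}$.

A bipartite graph is \dfn{$t$-joined} if there is an edge between any two $t$-element sets lying in opposite sides. This property passes to induced subgraphs. The following lemma is standard.

\begin{lemma}\label{lem:giant}
A $t$-joined bipartite graph with at least $3t$ vertices in each side has a component with at least $t$ vertices in each side.
\end{lemma}
\begin{proof}
Call the sides $A$ and $B$, and let $K$ be a minimal union of components with $|K\cap A|\geq t$. No edge leaves $K$, so $|B\setminus K|<t$ and hence $|K\cap B|>2t$. In the same way this gives $|K\cap A|>2t$. If $K$ split into two smaller unions of components, one of them would contain $t$ vertices of $A$, contrary to minimality. So $K$ is a component.
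\end{proof}

\section{Random bipartite graphs}\label{sec:random}

\subsection{General proof strategy}\label{subsec:strategy}

Adding edges to $X$ and $Y$ can only merge components of $\FS(X,Y)$, and by Proposition~\ref{prop:parity} at least two components always remain. So it is enough to prove Theorem~\ref{thm:main} for the smallest allowed $p$. We assume that $n$ is large and set
\[p=100\left(\frac{\log n}{n}\right)^{1/2},\qquad t=\left\lceil (n\log n)^{1/2}\right\rceil.\]
Note that $t=o(n)$, that $pn\geq 90t$, and that $(1-p)^t\leq n^{-100}$.

An arrangement divides the positions into four \dfn{cells}, according to the side of $X$ containing the position and the side of $Y$ containing its occupant. Two cells are \dfn{opposite} if they differ in both respects. For some $k$, two opposite cells have size $k$ and the other two have size $n-k$. Following \cite{M}, we call the arrangement \dfn{balanced} if every cell has size at least $n/3$.

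Randomness enters the proof only through the following four properties.

\begin{enumerate}[label={(P\arabic*)}]
\item In both $X$ and $Y$, all degrees are at least $20t$, and any two vertices in the same side have at least four common neighbors.
\item The graph $X$ is $t$-joined.
\item In every arrangement, if $S$ and $T$ are subsets of two opposite cells and $|S|,|T|\geq n/2$, then there is a friendly swap across some edge between $S$ and $T$.
\item In every balanced arrangement, the following holds. Let $S,T,Z$ be disjoint sets of positions with $|S|=|T|=5t$ and $|Z|\leq 8t$, such that all occupants of $S\cup T$ lie in one side of $Y$. Then some friendly cycle avoids $Z$ and meets both $S$ and $T$.
\end{enumerate}

\noindent
By (P1), both graphs contain $4$-cycles, and both stay connected after any three or fewer vertices are deleted. Since $Y$ is bipartite, the hub of a friendly cycle is the only occupant of that cycle from its side of $Y$. So in (P4), the hub lies in the side of $Y$ opposite to the occupants of $S\cup T$.

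\begin{proposition}\label{prop:random}
Independent graphs $X,Y\sim\G(K_{n,n},p)$ satisfy {\rm (P1)--(P4)} with probability at least $1-n^{-2}$.
\end{proposition}

\begin{proposition}\label{prop:even}
If $X$ and $Y$ satisfy {\rm (P1)--(P4)}, then $\pi\circ\sigma\sim\sigma$ for every arrangement $\sigma$ and every even permutation $\pi$ of $A_Y$ or of $B_Y$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main} from Propositions~\ref{prop:random} and \ref{prop:even}]
We assume (P1)--(P4) and show that there are at most two components.

Suppose that $x$ and $x'$ are adjacent positions whose occupants lie in $A_Y$ and $B_Y$, respectively. An even permutation of $A_Y$ puts a friend of the occupant of $x'$ on $x$, and then the two can swap. Thus every slide of the set of positions held by $A_Y$ can be carried out. By Lemma~\ref{lem:slide}, every component contains an arrangement mapping $A_X$ onto $A_Y$.

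Fix $4$-cycles $x_1x_2x_3x_4$ in $X$ and $y_1y_2y_3y_4$ in $Y$ with $x_1\in A_X$ and $y_1\in A_Y$. Fix an arrangement $\sigma_0$ with $\sigma_0(A_X)=A_Y$ and $\sigma_0(x_i)=y_i$ for all $i$, and let $\alpha=(y_1\ y_3)$ and $\beta=(y_2\ y_4)$. By Proposition~\ref{prop:even}, every component contains one of
\[\sigma_0,\qquad \alpha\beta\circ\sigma_0,\qquad \alpha\circ\sigma_0,\qquad \beta\circ\sigma_0.\]
Swapping across $x_1x_2$, $x_3x_4$, $x_2x_3$, $x_4x_1$, in this order, turns the first of these into the second and the third into the fourth. All these swaps are friendly, since each exchanges one of $y_1,y_3$ with one of $y_2,y_4$.
\end{proof}

\noindent
We prove Proposition~\ref{prop:random} in Subsection~\ref{subsec:properties}. In Subsection~\ref{subsec:moving} we use (P1)--(P4) to move any person to any position, and in Subsection~\ref{subsec:completing} we deduce Proposition~\ref{prop:even}.

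\subsection{Showing that $X$ and $Y$ have the four properties}\label{subsec:properties}

\begin{proof}[Proof of Proposition~\ref{prop:random}]
Degrees are binomial with mean $pn\geq 90t$, and numbers of common neighbors are binomial with mean $p^2n=10^4\log n$. So (P1) fails with probability $O(n^{-100})$, by Chernoff's inequality and a union bound. Property (P2) fails with probability at most $n^{2t}(1-p)^{t^2}\leq n^{-98t}$.

In each of (P3) and (P4), there are at most $(2n)!\,4^{2n}\leq n^{3n}$ ways to choose the arrangement $\sigma$ and the sets. For a fixed choice in (P3), the pairs in $S\times T$ admit friendly swaps independently, each with probability $p^2$. So (P3) fails with probability at most $n^{3n}e^{-p^2n^2/4}\leq n^{-n}$.

Now fix $\sigma,S,T,Z$ as in (P4), say with $\sigma(S\cup T)\subseteq B_Y$. Let $H$ be the set of positions outside $Z$ whose occupants lie in $A_Y$, so that $|H|\geq n/2$. As $\sigma$ is balanced and $t=o(n)$, we can also fix disjoint sets of positions $U_1,U_2,U_3$ outside $S\cup T\cup Z$, all occupied by people of $B_Y$, such that each $U_i$ has at least $n/10$ positions in each side of $X$. Condition on the graph $X-H$, and suppose that it is $t$-joined. For each $h\in H$, we try in two steps to make $w=\sigma(h)$ the hub of the required cycle.

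\smallskip\noindent
\textbf{Step 1:} Reveal the friends of $w$ among the occupants of $U_1\cup U_2\cup U_3$. The expected number of them on each of the six sets $U_i\cap A_X$, $U_i\cap B_X$ is at least $9t$. So, except with probability at most $6e^{-t}$, each of the six sets holds at least $3t$ friends of $w$. Lemma~\ref{lem:giant} then gives sets $K_i\subseteq U_i$ that are connected in $X$, are occupied by friends of $w$, and have at least $t$ positions in each side of $X$.

\smallskip\noindent
\textbf{Step 2:} Since $X-H$ is $t$-joined, for each $i$ fewer than $2t$ of its vertices have no neighbor in $K_i$. Hence at least $t$ positions of $S$ have neighbors in both $K_1$ and $K_2$, and at least $t$ positions of $T$ have neighbors in both $K_2$ and $K_3$. Reveal the friends of $w$ among the occupants of $S\cup T$, and the edges of $X$ from $h$ to $U_1\cup U_3$. Except with probability at most $4(1-p)^t$, one such position $s\in S$ and one such position $s'\in T$ hold friends of $w$, and $h$ has neighbors in both $K_1$ and $K_3$. In that case, passing through
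\[h,\ K_1,\ s,\ K_2,\ s',\ K_3\]
in this order and returning to $h$ gives a friendly cycle with hub $w$ that avoids $Z$.

\smallskip
Thus the attempt at $h$ fails with probability at most $6e^{-t}+4n^{-100}\leq n^{-99}$. It examines only edges of $Y$ from $\sigma(h)$ to $B_Y$ and edges of $X$ from $h$ to positions outside $H$. Given $X-H$, the attempts are therefore independent, and they all fail with probability at most $n^{-99|H|}\leq n^{-49n}$. Since (P2) implies that $X-H$ is $t$-joined, the probability that (P2) holds and (P4) fails is at most $n^{3n}n^{-49n}$. The four failure probabilities add up to less than $n^{-2}$.
\end{proof}

\subsection{Showing that any person can be moved to any position}\label{subsec:moving}

In this subsection and the next, $X$ and $Y$ are fixed graphs satisfying (P1)--(P4), and we start from an arbitrary arrangement. To \dfn{freeze} a set of people means to forbid all swaps involving them. A position is \dfn{free} if its occupant is not frozen.

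\begin{lemma}\label{lem:sets}
Suppose that at most $3t$ people are frozen. Let $F$ be a set of $5t$ unfrozen people from one side of $Y$, and let $G$ be a set of $15t$ free positions. Then some member of $F$ can be moved to some position in $G$.
\end{lemma}
\begin{proof}
Say $F\subseteq B_Y$, and suppose that no member of $F$ can reach $G$. Let $Z_0$ be the set of positions of the frozen people. Among all reachable arrangements, pass to one with as many people of $B_Y$ on $G$ as possible.

We may assume that this arrangement is balanced. If it is not, then two opposite cells have size greater than $2n/3$. By (P3) there is a friendly swap between them that avoids $Z_0\cup G$. This swap shrinks both cells by one, and we repeat until their size is $\lfloor 2n/3\rfloor$.

Suppose first that $5t$ positions of $G$ hold people of $B_Y$. Apply (P4) with these positions as $T$, the positions of $F$ as $S$, and $Z=Z_0$. Laps of the hub bring a member of $F$ to $T\subseteq G$, a contradiction.

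Otherwise, $10t$ positions of $G$ hold people of $A_Y$. Split them into two halves $S$ and $T$, and apply (P4) with $Z=Z_0\cup(G\setminus(S\cup T))$. The hub belongs to $B_Y$, so it stands outside $G$, and everyone else on the cycle belongs to $A_Y$. Walking the hub to $T$ therefore increases the number of people of $B_Y$ on $G$, again a contradiction.
\end{proof}

\begin{lemma}\label{lem:person}
Suppose that at most three people are frozen. Then any unfrozen person $y$ can be moved to any free position $x$.
\end{lemma}
\begin{proof}
Let $v$ be the occupant of $x$, and assume first that $v$ is a friend of $y$. Let $z$ be the position of $y$. By (P1) and Lemma~\ref{lem:sets}, as long as at most $3t$ people are frozen, we can bring an unfrozen friend of $y$ to a free neighbor of any position we choose. In each use of this move we keep $y$ and $v$ frozen as well.

If $z$ and $x$ are in the same side of $X$, bring a friend of $y$ next to $z$ and swap $y$ with this friend. So we may assume that $z$ and $x$ are in opposite sides. Now use the move $2t$ times, freezing each friend on arrival, to place friends of $y$ on $t$ neighbors of $z$ and on $t$ neighbors of $x$. At most $2t+5\leq 3t$ people are frozen at any time. By (P2), one of these neighbors $z'$ of $z$ is adjacent to one of these neighbors $x'$ of $x$. Release the temporarily frozen people, and let $y$ walk along the path $zz'x'x$.

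In general, by (P1) there is a path $v=y_0,y_1,\dots,y_k=y$ of unfrozen people in $Y$. Use the first case to move $y_1$ to $x$, then $y_2$ to $x$, and so on.
\end{proof}

\subsection{Completing the proof}\label{subsec:completing}

\begin{proof}[Proof of Proposition~\ref{prop:even}]
The permutations $\pi$ of $V(Y)$ such that $\pi\circ\sigma\sim\sigma$ for \emph{every} arrangement $\sigma$ are closed under composition, so they form a group $\Gamma$. It suffices to show that $\Gamma$ contains every $3$-cycle within a side of $Y$.

First let $\pi$ be a $3$-cycle on a set $Q$ of three people who have a common friend $w$. Call a friendly swap \dfn{neutral} if it involves no member of $Q$, or if it exchanges $w$ with a member of $Q$. Such a swap remains friendly when the members of $Q$ are permuted. So if neutral swaps lead from $\sigma$ to $\tau$, then swaps across the same edges of $X$ lead from $\pi\circ\sigma$ to $\pi\circ\tau$.

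Suppose that a position $x$ holds a member of $Q$ and a neighboring position $x'$ does not. By Lemma~\ref{lem:person} we can move $w$ to $x'$ with $Q$ frozen, and then we can swap across $xx'$. Thus neutral swaps carry out every slide of the set of positions held by $Q$. Starting from any $\sigma$, we use Lemma~\ref{lem:slide} to bring $Q$ onto three vertices of a $4$-cycle of $X$, and then Lemma~\ref{lem:person}, with $Q$ frozen, to bring $w$ to the fourth. Call the resulting arrangement $\tau$. One lap of $w$ in the appropriate direction turns $\tau$ into $\pi\circ\tau$. Hence
\[\sigma\sim\tau\sim\pi\circ\tau\sim\pi\circ\sigma,\]
and $\pi\in\Gamma$.

Now let $a,b,c$ be any three people from one side of $Y$. By (P1), we can choose distinct people $a',c'\notin\{a,b,c\}$ such that $a,b,a'$ have a common friend and $b,c,c'$ have a common friend. Then $\gamma=(b\ a\ a')$ and $\delta=(b\ c\ c')$ lie in $\Gamma$, and so does $\gamma\delta\gamma^{-1}\delta^{-1}=(b\ a\ c)$.
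\end{proof}

\noindent
This proves Theorem~\ref{thm:main}, and with it Theorem~\ref{thm:old}.

\begin{proof}[Proof of Corollary~\ref{cor:general}]
Let $n=\lfloor N/2\rfloor$, so that $p\geq100(\log n/n)^{1/2}$.

Suppose that $N=2n$, and split each vertex set into two fixed halves. With probability $1-O(n^{-2})$, the edges between the halves satisfy the conclusion of Theorem~\ref{thm:main}, and $X$ also has an edge inside $A_X$. The two components are then the level sets of $\chi$. Placing two friends on an edge inside $A_X$ and swapping them changes $\chi$, so $\FS(X,Y)$ is connected.

Suppose that $N=2n+1$, and fix a position $x$. By the even case and a union bound, with high probability $\FS(X-x,Y-y)$ is connected for every person $y$. Then the arrangements with $\sigma(x)=y$ all lie in one component $C_y$ of $\FS(X,Y)$. With high probability $x$ has a neighbor, which gives $C_y=C_{y'}$ whenever $y$ and $y'$ are friends, and $Y$ is connected. Hence all the $C_y$ coincide.
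\end{proof}

\section{Further research directions}\label{sec:further}

\noindent
Theorem~\ref{thm:main} and \cite[Theorem 1.2]{M} determine the bipartite threshold up to a constant factor. We have not optimized the constant $100$, and union bounds over all arrangements seem unlikely to give its true value.

\begin{question}
Is there a constant $c$ such that, for $X,Y\sim\G(K_{n,n},p)$, the probability that $\FS(X,Y)$ has exactly two components passes from $o(1)$ to $1-o(1)$ at $p=(c+o(1))(\log n/n)^{1/2}$?
\end{question}

\noindent
Unlike \cite{BDGM,K}, we have treated only equal edge probabilities. Property (P1) asks for common neighbors in both graphs, so it fails when one of them is much sparser.

\begin{question}
Let $X\sim\G(K_{n,n},p)$ and $Y\sim\G(K_{n,n},q)$ be independent. Is there a constant $C$ such that $\FS(X,Y)$ has exactly two components with high probability whenever $pq\geq C\log n/n$?
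\end{question}

\end{document}
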